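\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Global smooth positive solutions]{On the global existence of smooth positive solutions for fourth order equations of gradient flow type in up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
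We study the Wasserstein gradient flow of the Korteweg energy $\frac12\int\rho^\beta|\nabla\rho|^2\,dx$ on the torus. In dimension $d\le3$, for $\beta$ in an open interval containing $-3/2$, we prove that smooth positive data of any size have a unique global smooth positive solution. Moreover, every probability measure is the initial datum of a solution which is smooth and strictly positive for all $t>0$. The proof relies on a new second order entropy, which yields a Harnack inequality although the equation has no maximum principle. In one dimension we obtain global smooth positive solutions for $-3<\beta<\beta_*\approx-1.1504$, and we show that in this range weak solutions with positive data are unique.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and state of the art}
Let $\T^d=\R^d/\mathbb{Z}^d$ and $\beta\in\R$. We are interested in the equation
\begin{equation}\label{eq:main}
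\partial_t\rho+\dive\left(\rho\nabla\left(\dive(\rho^\beta\nabla\rho)-\frac\beta2\rho^{\beta-1}|\nabla\rho|^2\right)\right)=0
\end{equation}
for a density $\rho$ on $(0,\infty)\times\T^d$, with initial condition
\begin{equation}\label{eq:id}
\rho|_{t=0}=\rho^0.
\end{equation}
It is the Wasserstein gradient flow of the \emph{Korteweg energy} $\frac12\int\rho^\beta|\nabla\rho|^2\,dx$. If $\alpha:=(\beta+2)/2\neq0$, it takes the form
\begin{equation*}
\partial_t\rho+\frac1\alpha\dive\left(\rho\nabla\left(\rho^{\alpha-1}\Delta\rho^\alpha\right)\right)=0,
\end{equation*}
in which it was introduced by Denzler and McCann \cite{DM}. The choice $\beta=-1$ gives the Quantum-Drift-Diffusion equation, and $\beta=0$ gives the thin-film equation with linear mobility. The range $\beta<-1$ is the fourth order counterpart of fast diffusion. Mass is conserved and \eqref{eq:main} is invariant under $\rho\mapsto\lambda\rho(\lambda^{\beta+1}t,x)$, so \emph{we always take data and solutions of unit mass}.

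A smooth positive datum has a smooth positive solution for a short time. Since there is no maximum principle, the basic question is whether this solution can later vanish somewhere or become unbounded. Our main result gives a range of exponents for which neither happens, in all the physical dimensions and for data of any size. By a \emph{classical solution} we mean one which is smooth and strictly positive, see Definition \ref{def:cs}.

\begin{thm}\label{teo:main}
There exists $\delta>0$ such that the following holds for $d\in\{1,2,3\}$ and $|\beta+\frac32|<\delta$.
\begin{enumerate}
\item If $\rho^0\in C^\infty(\T^d)$ and $\rho^0>0$, then \eqref{eq:main}-\eqref{eq:id} has a unique classical solution on $[0,\infty)$.
\item If $\rho^0$ is any probability measure on $\T^d$, then \eqref{eq:main} has a classical solution on $(0,\infty)$ such that $\rho(t)\rightharpoonup\rho^0$ as $t\to0$.
\item There is a universal constant $C$ such that every classical solution on $(0,T)$ satisfies
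\begin{equation}\label{eq:ly}
\int|D^2\ln\rho(t)|^2+|\nabla\ln\rho(t)|^4\,dx\le\frac Ct,\qquad
e^{-Ct^{-1/4}}\le\rho(t,x)\le e^{Ct^{-1/4}}.
\end{equation}
If $T=\infty$, then $\rho(t)\to1$ in $C^\infty(\T^d)$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The bounds \eqref{eq:ly} do not depend on the initial datum. The first is an integral, fourth order analogue of the estimates of Aronson and B\'enilan \cite{AB} and of Li and Yau \cite{LY}. The second is a Harnack inequality.

In one dimension we can cover most of the interval $-3<\beta<-1$. Set
\begin{equation}\label{eq:betastar}
m_*:=\frac{300-16\sqrt{210}}{453},\qquad\beta_*:=-1-m_*=-1.1504\ldots
\end{equation}

\begin{thm}\label{teo:1d}
Let $d=1$ and $-3<\beta<\beta_*$. Then statements \textup{(1)} and \textup{(2)} of Theorem \ref{teo:main} hold. Every classical solution on $(0,T)$ satisfies $\|\dx\ln\rho(t)\|_{L^2}\le K(t)$, with a function $K$ depending only on $\beta$, and it converges to $1$ in $C^\infty(\T)$ if $T=\infty$.

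Moreover, if $\rho^0\in H^1(\T)$ and $\rho^0>0$, then the weak solution of \eqref{eq:main}-\eqref{eq:id} in the sense of \cite[Definition 2.1]{GS} is unique, and it is classical for $t>0$.
\end{thm}

The existing large data theory for \eqref{eq:main} deals with non-negative weak solutions. They were constructed for $\beta=-1$ in \cite{JM08,GST}, and for $\beta\in[-1,0]$ by Matthes, McCann and Savar\'e \cite{MMS}, who proposed $\alpha>\frac12-\frac1d$ as the natural range. Further exponents are treated in \cite{LMZ,LX}. The starting point of our work is the paper \cite{GS} of Georgiadis and Spirito, where weak solutions are obtained in one dimension for all $\beta>-3$. There the energy keeps the density away from zero if $\beta\le-2$, and \cite[Remark 2]{GS} states the same bound for $\beta\le-5/3$. Smoothness and uniqueness are not addressed.

Much less is known about positivity. For $\beta=-1$ the question goes back to Bleher, Lebowitz and Speer \cite{BLS}. A uniqueness theory is now available in that case \cite{F,MSS}, but it allows for vacuum. For the one-dimensional thin-film equation with mobility $\rho^n$, Bernis and Friedman \cite{BF} proved positivity for $n\ge4$. Very recently Hilder and Jansen reached $n\ge87/38$ by a computer-assisted construction of higher order entropies \cite{HJ2}, and they showed that positive solutions can touch zero in finite time if $0<n<1$ \cite{HJ1}.

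All the positivity results just mentioned are one-dimensional. In the setting of Theorem \ref{teo:main} the energy controls $\rho^\alpha$ in $H^1$, with $\alpha$ close to $1/4$. For $d=2,3$ this bounds the density neither from below nor from above. To our knowledge, Theorem \ref{teo:main} is the first global regularity result for large data for any equation of the family \eqref{eq:main} in more than one dimension.

Our results have the following limits. We do not reach the quantum exponent $\beta=-1$. The number $\delta$ comes from a perturbation of the case $\beta=-3/2$, and we have not tried to find the largest admissible interval. Finally, we do not claim uniqueness for general measure data.

\subsection{Strategy of the proof}
A functional which is to exclude vacuum should not become small when the density does. We therefore look for one which is invariant under $\rho\mapsto\lambda\rho$. Setting
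\begin{equation}\label{eq:VB}
\phi:=\alpha\ln\rho,\qquad B:=|\nabla\phi|^2,\qquad V:=\Delta\phi+|\nabla\phi|^2=\frac{\Delta\rho^\alpha}{\rho^\alpha},
\end{equation}
we consider
\begin{equation}\label{eq:E}
\E[\rho]:=\frac12\int V^2+B^2\,dx.
\end{equation}
The function $V$ generalizes the Bohm potential. Our choice of its $L^2$-norm is modeled on the Calabi energy, which plays a similar role for the Calabi flow on surfaces \cite{Ch}. The functional $\E$ controls $\nabla\ln\rho$ in $L^4$, and hence the oscillation of $\ln\rho$ if $d\le3$. The core of the paper is the estimate
\begin{equation}\label{eq:key}
\frac{d}{dt}\E[\rho]+c_0\int\rho^{\beta+1}(V^2+B^2)^2\,dx\le0.
\end{equation}
Its dissipation is bounded below by a multiple of $\E^2$, and this gives \eqref{eq:ly}.

To prove \eqref{eq:key} we add a divergence to the entropy production so that it becomes positive at each point. This is the principle of systematic integration by parts of J\"ungel and Matthes \cite{JM06}, and of the vector field method of Gidas and Spruck \cite{GiS}. The difficulty is that polynomial vector fields create terms such as $V|\nabla V|^2$, which have no sign. We use instead a Lipschitz vector field whose coefficients depend on the sign of $V$, and which creates $|V||\nabla V|^2$. Non-polynomial corrections also appear, in one dimension, in \cite{HJ2}. With our choice the fourth derivatives of $\phi$ enter only through a square, and the derivatives transversal to $\nabla\phi$ can be discarded. What is left is the positivity of two polynomials of degree five in one variable, which is checked by hand.

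For Theorem \ref{teo:1d} first order entropies are enough. They are of the type found by Laugesen \cite{La} for thin films and by J\"ungel and Violet \cite{JV} for $\beta=-1$. Following the idea of \cite{BF}, we combine them with the integral of a negative power of the density.

\subsection*{Notation}
Space integrals are over the torus, and $L^p$, $H^k$ are the usual spaces on it. We write $D^kf$ for the tensor of the space derivatives of order $k$, and $|\cdot|$ for the Euclidean norm of vectors and tensors. The symbol $\les$ denotes an inequality up to a multiplicative constant. Throughout,
\begin{equation*}
w:=\ln\rho,\qquad m:=-(\beta+1)=1-2\alpha.
\end{equation*}
We often use two consequences of the unit mass: $w(t,\cdot)$ has a zero, and $\int\rho^a\,dx\le1$ for $0\le a\le1$.

\subsection*{Organization of the paper}
Section \ref{sec:ap} contains the definition of classical solutions and the entropy identities. The sign of the entropy productions is established in Section \ref{sec:ineq}. In Section \ref{sec:reg} we show that a bound on $\nabla\ln\rho$ controls all higher derivatives. Theorems \ref{teo:main} and \ref{teo:1d} are proved in Section \ref{sec:proof}, and the Appendix contains an algebraic lemma.

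\section{A priori estimates and classical solutions}\label{sec:ap}

\subsection{Definition of classical solutions}

\begin{definition}\label{def:cs}
Let $I\subset[0,\infty)$ be an interval. A \emph{classical solution on $I$} is a strictly positive function $\rho\in C^\infty(I\times\T^d)$ of unit mass which satisfies \eqref{eq:main} pointwise.
\end{definition}

In the rest of this section $\rho$ is a classical solution. Equation \eqref{eq:main} reads $\partial_t\rho+\dive(\rho\nabla P)=0$ with $P:=\rho^{-m}(\Delta w+\alpha|\nabla w|^2)$. Hence
\begin{equation}\label{eq:w}
\partial_tw=-\Delta P-\nabla w\cdot\nabla P=-e^{-mw}\left(\Delta^2w+R\right),
\end{equation}
where $R$ is a linear combination of products of at least two derivatives of $w$, whose orders are positive and add up to four.

\subsection{The second order entropy}
Let $\alpha\ne0$ and
\begin{equation}\label{eq:r}
r:=\frac m\alpha=\frac1\alpha-2,
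\end{equation}
so that $\beta=-3/2$ corresponds to $r=2$. With the notation \eqref{eq:VB} and $b:=\nabla\phi$ we have
\begin{equation*}
\rho^{-m}=e^{-r\phi},\qquad\alpha P=e^{-r\phi}V,\qquad\nabla w=(r+2)b,\qquad\dive b=V-B.
\end{equation*}
Thus \eqref{eq:w} gives $\partial_t\phi=-(\Delta+(r+2)b\cdot\nabla)(e^{-r\phi}V)=-e^{-r\phi}F$, where
\begin{equation}\label{eq:F}
F:=\Delta V+(2-r)\,b\cdot\nabla V-rV(V+B).
\end{equation}
Since $\partial_tV=\Delta\partial_t\phi+2b\cdot\nabla\partial_t\phi$ and $\partial_tB=2b\cdot\nabla\partial_t\phi$, an integration by parts yields
\begin{equation}\label{eq:dE}
\frac{d}{dt}\E[\rho]=-\int e^{-r\phi}FG\,dx,
\end{equation}
where
\begin{equation}\label{eq:G}
G:=\Delta V-2\dive\big((V+B)b\big).
\end{equation}

We also need the equation in weak form. With $u:=\rho^\alpha$ we have
\begin{equation*}
\alpha\rho\nabla P=\nabla(u\Delta u)-\frac1\alpha\Delta u\nabla u
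=\nabla\Big(u\Delta u+\frac{|\nabla u|^2}{2\alpha}\Big)-\frac1\alpha\dive(\nabla u\otimes\nabla u).
\end{equation*}
As $u^2=\rho^{1-m}$, it follows that for $\zeta\in C^2(\T^d)$
\begin{equation}\label{eq:weak}
\left|\frac{d}{dt}\int\rho\,\zeta\,dx\right|\les\|D^2\zeta\|_{L^\infty}\int\rho^{1-m}(|V|+B)\,dx.
\end{equation}

\subsection{Entropies in one dimension}
Let $d=1$ and $0<m<2$. We denote $\dx$ also by a prime, and for $s\in\R$ we set
\begin{equation}\label{eq:Ls}
q:=w',\qquad A:=q'-\frac m2q^2,\qquad L_s:=q''+(2s-1)qq'+\frac{s(s-1)}2q^3.
\end{equation}
Differentiating, we find $\rho P'=\rho^{1-m}L_{1-m}=(\rho^{1-m}A)'$, so that
\begin{equation}\label{eq:1d}
\partial_t\rho=-(\rho^{1-m}L_{1-m})'=-(\rho^{1-m}A)''.
\end{equation}
The first variation of $\I_s:=\frac12\int\rho^sq^2\,dx$ is $-\rho^{s-1}(q'+\frac s2q^2)$, and the derivative of this function is $-\rho^{s-1}L_s$. Therefore
\begin{equation}\label{eq:dI}
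\frac{d}{dt}\I_s=-\int\rho^{s-m}L_sL_{1-m}\,dx.
\end{equation}

Next, let $z:=\rho^{-m/2}$. We have
\begin{equation*}
z''=-\frac m2zA,\qquad(\rho^{-1-\frac m2})''=-\frac{m+2}2\rho^{-1-\frac m2}(A-q^2),\qquad(z^3q^3)'=3z^3q^2A.
\end{equation*}
Testing \eqref{eq:1d} with $\rho^{-1-m/2}$ and with $z$, we obtain respectively
\begin{align}
\frac{d}{dt}\int z\,dx&=-\frac{m(m+2)}4\int z^3A(A-q^2)\,dx=-\frac{m+2}m\int z|z''|^2\,dx,\label{eq:dZ}\\
\frac{d}{dt}\int\rho^{1-\frac m2}\,dx&=\frac{m(2-m)}4\int\rho^{1-\frac{3m}2}A^2\,dx.\label{eq:dGS}
\end{align}
The second identity is the entropy estimate used in \cite{GS}.

\section{Two inequalities for the entropy production}\label{sec:ineq}

The statements of this section concern arbitrary smooth functions and do not involve time.

\subsection{The inequality in three dimensions}

\begin{prop}\label{prop:key}
There exist $\delta_0,c_0>0$ with the following property. Let $d\le3$, $|r-2|\le\delta_0$ and $\phi\in C^\infty(\T^d)$. Set $b=\nabla\phi$, $B=|b|^2$, $V=\Delta\phi+B$, and define $F$ and $G$ by \eqref{eq:F} and \eqref{eq:G}. Then
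\begin{equation}\label{eq:ineq}
\int e^{-r\phi}FG\,dx\ge c_0\int e^{-r\phi}(V^2+B^2)^2\,dx.
\end{equation}
\end{prop}

\begin{proof}
A function on $\T$ or $\T^2$ is also a function on $\T^3$, so we may assume $d=3$. There are three steps.

\medskip
\noindent\emph{Step 1: The vector field.}
Let $H:=D^2\phi$ and
\begin{equation*}
J:=\dive(Bb)=2\,b\cdot Hb+B(V-B).
\end{equation*}
Then $G=\Delta V-2b\cdot\nabla V-2V(V-B)-2J$, and $FG=S^2-X^2$ with
\begin{align*}
S&:=\frac{F+G}2=\Delta V-\frac r2\,b\cdot\nabla V-\frac{r+2}2V^2-\frac{r-2}2VB-J,\\
X&:=\frac{F-G}2=\Big(2-\frac r2\Big)b\cdot\nabla V-\frac{r-2}2V^2-\frac{r+2}2VB+J.
\end{align*}
We introduce the following locally Lipschitz functions of $(V,B)$:
\begin{equation}\label{eq:mult}
\begin{aligned}
\Psi&:=\tfrac12B^2+VB+\tfrac12V|V|,\qquad\qquad\Theta:=3B^2+2|V|B,\\
\Phi&:=\begin{cases}
-\frac92B^3-3VB^2-\frac12V^2B-\frac53V^3&\mbox{if }V\ge0,\\[2pt]
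-\frac92B^3+\frac72VB^2-\frac{11}2V^2B+\frac73V^3&\mbox{if }V<0.
\end{cases}
\end{aligned}
\end{equation}
With them we form the Lipschitz vector field
\begin{equation*}
Y:=2\Psi\nabla V+\Theta N+\Phi b,\qquad\mbox{where }N:=Hb-(\tr H)b.
\end{equation*}
Define
\begin{equation*}
\mathcal Q:=FG-(S+\Psi)^2+\dive Y-r\,b\cdot Y.
\end{equation*}
Since $\int\dive(e^{-r\phi}Y)\,dx=0$, we have $\int e^{-r\phi}FG\,dx\ge\int e^{-r\phi}\mathcal Q\,dx$. It is therefore enough to prove that
\begin{equation}\label{eq:point}
\mathcal Q\ge c_0(V^2+B^2)^2\qquad\mbox{a.e. on }\T^3.
\end{equation}

We have $FG-(S+\Psi)^2=-2S\Psi-\Psi^2-X^2$ and, by Bochner's identity, $\dive N=|H|^2-(\tr H)^2$. The terms containing $\Delta V$ cancel, and we find
\begin{equation}\label{eq:Q}
\begin{aligned}
\mathcal Q={}&2\nabla\Psi\cdot\nabla V+\Psi\big(-r\,b\cdot\nabla V+(r+2)V^2+(r-2)VB+2J\big)-\Psi^2-X^2\\
&+\Theta\big(|H|^2-(\tr H)^2-r\,b\cdot N\big)+\nabla\Theta\cdot N\\
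&+\Phi\big(V-(1+r)B\big)+\nabla\Phi\cdot b.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 2: Normalization.}
On each of the sets $\{V\ge0\}$ and $\{V<0\}$ the functions \eqref{eq:mult} coincide with polynomials in $(V,B)$. Two Lipschitz functions have the same gradient a.e. on the set where they agree. Hence, almost everywhere,
\begin{equation*}
\nabla\Psi=\Psi_V\nabla V+2\Psi_BHb,
\end{equation*}
where the subscripts denote the partial derivatives of the relevant polynomial. The same holds for $\Theta$ and $\Phi$.

We now regard $b\in\R^3$, the symmetric matrix $H$, and $g:=\nabla V\in\R^3$ as independent variables, with $B=|b|^2$ and $V=\tr H+B$. For each sign of $V$, both sides of \eqref{eq:point} are polynomials in these variables. They are invariant under rotations, and they are multiplied by $\lambda^8$ under $(b,H,g)\mapsto(\lambda b,\lambda^2H,\lambda^3g)$. The case $b=0$ follows by continuity from the case $b\neq0$, keeping $V$ fixed. So we may assume $b=e_1$, and we write
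\begin{equation*}
g=\begin{pmatrix}\xi\\ g_\perp\end{pmatrix},\qquad
H=\begin{pmatrix}h&\eta^{T}\\ \eta&H_\perp\end{pmatrix},\qquad
\sigma:=\tr H_\perp=V-1-h,
\end{equation*}
with $g_\perp,\eta\in\R^2$. Then
\begin{gather*}
B=1,\qquad Hb=(h,\eta),\qquad N=(-\sigma,\eta),\qquad J=2h+V-1,\\
|H|^2-(\tr H)^2=2|\eta|^2+|H_\perp|^2-\sigma^2-2h\sigma.
\end{gather*}
Inserting these relations in \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:split}
\mathcal Q=\Theta\Big(|H_\perp|^2-\frac{\sigma^2}2\Big)+Q_\perp+Q_r(V,\xi,h).
\end{equation}
Here
\begin{equation*}
Q_\perp:=2\Psi_V|g_\perp|^2+(4\Psi_B+\Theta_V)\,g_\perp\cdot\eta+2(\Theta+\Theta_B)|\eta|^2
\end{equation*}
and
\begin{equation}\label{eq:Qr}
\begin{aligned}
Q_r:={}&2\Psi_V\xi^2+4\Psi_B\xi h+\Psi\big(-r\xi+(r+2)V^2+rV+4h-2\big)-\Psi^2\\
&-\Big(\xi+2h-V-1-\frac{r-2}2(\xi+V^2+V)\Big)^2\\
&+\Theta\sigma\Big(r-2h-\frac\sigma2\Big)-\sigma(\Theta_V\xi+2\Theta_Bh)\\
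&+\Phi(V-1-r)+\Phi_V\xi+2\Phi_Bh,
\end{aligned}
\end{equation}
all coefficients being evaluated at $(V,1)$.

\medskip
\noindent\emph{Step 3: Positivity.}
The first term in \eqref{eq:split} is non-negative, because $\Theta\ge0$ and $H_\perp$ is a $2\times2$ matrix with trace $\sigma$. For the second, let $v:=|V|$. Then
\begin{equation*}
2\Psi_V=2+2v,\qquad|4\Psi_B+\Theta_V|\le6+4v,\qquad2(\Theta+\Theta_B)=18+8v.
\end{equation*}
Since $(6+4v)^2\le4(2+2v)(18+8v)$, we have $Q_\perp\ge0$. Finally, Lemma \ref{lem:alg} provides $\delta_0,c_0>0$ such that $Q_r\ge c_0(1+V^2)^2$ for $|r-2|\le\delta_0$. This proves \eqref{eq:point}.
\end{proof}

\subsection{The inequality in one dimension}

\begin{prop}\label{prop:1d}
Let $s,m\in\R$ be such that
\begin{equation*}
\Gamma(s,m):=3s(1-s)+3m(1-m)+\frac{27}{20}(s-m)^2-(1-m-s)^2>0.
\end{equation*}
Then there is $c=c(s,m)>0$ such that every positive $\rho\in C^\infty(\T)$ satisfies, with the notation \eqref{eq:Ls},
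\begin{equation}\label{eq:ineq1d}
\int\rho^{s-m}L_sL_{1-m}\,dx\ge c\int\rho^{s-m}\left(|q''|^2+q^2|q'|^2+q^6\right)dx.
\end{equation}
\end{prop}

\begin{proof}
Set $\theta:=s-m$, $\lambda:=1-m-s$ and $\kappa:=\frac14(s(1-s)+m(1-m))$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\rho^\theta dx)$. We define
\begin{equation*}
U:=q''+\theta qq'-\kappa q^3,\qquad y:=qq'+\frac\theta5q^3,
\end{equation*}
so that
\begin{equation*}
\frac{L_{1-m}+L_s}2=U,\qquad\frac{L_{1-m}-L_s}2=\lambda\Big(y+\frac\theta{20}q^3\Big).
\end{equation*}
From $\int(\rho^\theta q^5)'\,dx=0$ we get $\langle y,q^3\rangle=0$. From $\int(\rho^\theta q^3q')'\,dx=0$ we then get
\begin{equation*}
-\langle U,q^3\rangle=3\|qq'\|^2+\kappa\|q^3\|^2=3\|y\|^2+\Big(\kappa+\frac{3\theta^2}{25}\Big)\|q^3\|^2.
\end{equation*}
Consequently, for every $\mu\in\R$,
\begin{equation*}
\langle L_s,L_{1-m}\rangle=\|U+\mu q^3\|^2+(6\mu-\lambda^2)\|y\|^2
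+\Big(2\mu\kappa+\frac{6\mu\theta^2}{25}-\mu^2-\frac{\lambda^2\theta^2}{400}\Big)\|q^3\|^2.
\end{equation*}
We choose $\mu:=\lambda^2/6+\Gamma/12$. The coefficient of $\|y\|^2$ is then $\Gamma/2$. Since $\lambda^2\le6\mu$, the coefficient of $\|q^3\|^2$ is at least
\begin{equation*}
\mu\Big(2\kappa+\frac{9\theta^2}{40}-\mu\Big)=\mu\Big(\frac{\Gamma+\lambda^2}6-\mu\Big)=\frac{\mu\Gamma}{12}>0.
\end{equation*}
As $q''$, $qq'$ and $q^3$ are linear combinations of $U+\mu q^3$, $y$ and $q^3$, inequality \eqref{eq:ineq1d} follows.
\end{proof}

We will use two values of $s$, for which
\begin{equation}\label{eq:Gamma}
\Gamma(1-m,m)=\frac3{20}\big(10-(2m-1)^2\big),\qquad
\Gamma\Big(\frac m2,m\Big)=-1+\frac{15}2m-\frac{453}{80}m^2.
\end{equation}
The number $m_*$ in \eqref{eq:betastar} is the smaller root of the second polynomial.

\begin{remark}
For $m=0$ the condition $\Gamma>0$ is the one found in \cite{JV}. For $s=1-m$ the left-hand side of \eqref{eq:ineq1d} is the energy dissipation $\int\rho|P'|^2\,dx$. This dissipation therefore controls $\|\dx^3\rho^{\beta+3/2}\|_{L^2}^2$, or $\|\dx^3\ln\rho\|_{L^2}^2$ if $\beta=-3/2$, whenever $|2\beta+3|<\sqrt{10}$. In particular, the question in \cite[Remark 1]{GS} has a positive answer for $-3<\beta\le0$.
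\end{remark}

\section{Local existence and higher regularity}\label{sec:reg}

We use the main theorem of \cite{MM}. It concerns quasilinear parabolic equations of even order on a closed manifold, with smooth coefficients and with a leading coefficient which is a product of locally elliptic second order ones. It states that each smooth datum has a unique smooth solution on a short time interval. This applies to \eqref{eq:w}. Hence every smooth positive $\rho^0$ has a unique classical solution on a maximal interval $[0,T_{\max})$.

We also use the following standard comparison estimate. If $y\ge0$ and $y'\le C_1-c_1y^\ell$ on $(t_0,T)$, with $\ell>1$, $c_1>0$ and $C_1\ge0$, then
\begin{equation}\label{eq:ode}
y(t)\le(C_1/c_1)^{\frac1\ell}+\big(c_1(\ell-1)(t-t_0)\big)^{-\frac1{\ell-1}}.
\end{equation}
Indeed, the right-hand side is a supersolution which is infinite at $t_0$.

\begin{prop}\label{prop:reg}
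Let $p\in\{2,4\}$ with $p>d$. Let $\rho$ be a classical solution on $(t_0,T)$ such that $\|\nabla w(t)\|_{L^p}\le K$ for all $t\in(t_0,T)$. Then for every $k\in\mathbb N$ and $\tau>0$
\begin{equation*}
\|w(t)\|_{H^k}\le C(k,\tau,K,\beta)\qquad\mbox{for }t_0+\tau\le t<T.
\end{equation*}
Bounds of the same kind hold for all time derivatives of $w$.
\end{prop}

\begin{proof}
Constants may depend on $k$, $K$ and $\beta$. Since $w$ has a zero, Morrey's inequality gives $\|w\|_{L^\infty}\les1$. It is enough to consider even $k\ge4$. Set $n:=k+2$ and $y:=\|\Delta^{k/2}w\|_{L^2}^2$. By \eqref{eq:w} and the Leibniz rule,
\begin{equation}\label{eq:hk}
\frac12\frac{dy}{dt}=\int\Delta^{\frac n2}w\;\Delta^{\frac k2-1}\partial_tw\,dx
\le-c\|D^nw\|_{L^2}^2+C\sum\int\prod_{i=1}^j|D^{a_i}w|\,dx.
\end{equation}
The sum is over all $j\ge3$ and $1\le a_i\le n$ with $a_1+\dots+a_j=2n$.

We recall the Gagliardo-Nirenberg inequality \cite{N} for functions $f$ of zero mean on $\T^d$. For $0\le i<l$ and $1<\ell<\infty$ we have $\|D^if\|_{L^\ell}\les\|f\|_{L^p}^{1-\theta}\|D^lf\|_{L^2}^\theta$, provided that
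\begin{equation*}
i-\frac d\ell=\theta\Big(l-\frac d2\Big)-(1-\theta)\frac dp,\qquad\frac il\le\theta<1.
\end{equation*}
Let $\gamma:=1-d/p>0$ and $\nu:=n-d/2$. Taking $f=\nabla w$ and $l=n-1$, we obtain
\begin{equation*}
\|D^aw\|_{L^{2n/a}}\les\|D^nw\|_{L^2}^{\theta_a},\qquad\theta_a:=\frac{a\nu/n-\gamma}{\nu-\gamma},\qquad1\le a\le n,
\end{equation*}
the case $a=n$ being trivial. The condition $\theta_a\ge\frac{a-1}{n-1}$ is satisfied: both sides are affine in $a$, they are equal for $a=n$, and $\theta_1\ge0$ because $2n\ge p$.

For each term of the sum in \eqref{eq:hk}, since $j\ge3$,
\begin{equation*}
\sum_{i=1}^j\theta_{a_i}=\frac{2\nu-j\gamma}{\nu-\gamma}<2.
\end{equation*}
The inequalities of H\"older and Young then give $\frac{dy}{dt}\le C-c\|D^nw\|_{L^2}^2$. Interpolating between $\|\nabla w\|_{L^2}\le K$ and $\|D^nw\|_{L^2}$, we also have $y^{\frac{k+1}{k-1}}\les\|D^nw\|_{L^2}^2$. Now \eqref{eq:ode} bounds $y$, and the time derivatives are bounded through \eqref{eq:w}.
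\end{proof}

\section{Proof of the main results}\label{sec:proof}

We fix $\delta\in(0,\frac16]$ so small that $|\beta+\frac32|<\delta$ implies $|r-2|\le\delta_0$, where $r$ is given by \eqref{eq:r} and $\delta_0$ by Proposition \ref{prop:key}. For these exponents $\frac13<m<\frac23$.

\subsection{Uniform bounds}
The constants in the next two lemmas do not depend on the solution or on $T$.

\begin{lemma}\label{lem:3d}
Let $d\le3$ and $|\beta+\frac32|<\delta$. Every classical solution on $(0,T)$ satisfies \eqref{eq:ly}. Moreover, for $\zeta\in C^2(\T^d)$ and $0<t_1<t<T$,
\begin{equation}\label{eq:trace}
\left|\int(\rho(t)-\rho(t_1))\,\zeta\,dx\right|\les t^{1/2}\,\|D^2\zeta\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\D:=\int\rho^{-m}(V^2+B^2)^2\,dx$. By \eqref{eq:dE} and Proposition \ref{prop:key} we have $\frac{d}{dt}\E+c_0\D\le0$, which is \eqref{eq:key}. By the Cauchy-Schwarz inequality,
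\begin{equation*}
4\E^2\le\D\int\rho^m\,dx\le\D.
\end{equation*}
Hence $\E(t)\le(4c_0t)^{-1}$ by \eqref{eq:ode}. Since
\begin{equation*}
\int|D^2\phi|^2\,dx=\int(V-B)^2\,dx\le4\E,\qquad\int|\nabla\phi|^4\,dx\le2\E,
\end{equation*}
the first bound in \eqref{eq:ly} follows. The second follows from $\|w\|_{L^\infty}\les\|\nabla w\|_{L^4}$, which holds because $d\le3$ and $w$ has a zero.

Next, H\"older's inequality and $0\le\frac43-m\le1$ give
\begin{equation*}
\int\rho^{1-m}(|V|+B)\,dx\les\D^{\frac14}\Big(\int\rho^{\frac43-m}\,dx\Big)^{\frac34}\le\D^{\frac14}.
\end{equation*}
For $\tau<T$ we have $\int_{\tau/2}^\tau\D\,dt\le\E(\tau/2)/c_0\les\tau^{-1}$, and so $\int_{\tau/2}^\tau\D^{1/4}\,dt\les\tau^{1/2}$. Summing over $\tau=2^{-j}t$, $j\ge0$, and using \eqref{eq:weak}, we obtain \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:1d}
Let $d=1$ and $-3<\beta<\beta_*$. There is a non-increasing function $K:(0,\infty)\to(0,\infty)$, with $K(t)\to0$ as $t\to\infty$, such that every classical solution on $(0,T)$ satisfies \eqref{eq:trace} and
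\begin{equation}\label{eq:K}
\|\dx w(t)\|_{L^2}\le K(t).
\end{equation}
If the solution is classical on $[0,T)$ and $\|w(0)\|_{H^1}\le M$, then also
\begin{equation}\label{eq:h1}
\sup_{0\le t<T}\|w(t)\|_{H^1}^2+\int_0^T\|\dx^3w\|_{L^2}^2\,dt\le C(M,\beta).
\end{equation}
\end{lemma}

\begin{proof}
We have $m_*<m<2$. Let $s:=\min\{\frac m2,1-m\}$, so that $s=\frac m2$ for $m\le\frac23$ and $s=1-m$ otherwise. By \eqref{eq:Gamma}, $\Gamma(s,m)>0$ in both cases. Moreover $s>-1$ and $0<s+\frac m2<1$. By H\"older's inequality,
\begin{equation*}
(2\I_s)^3\le\Big(\int\rho^{s+\frac m2}\,dx\Big)^2\int\rho^{s-m}q^6\,dx\le\int\rho^{s-m}q^6\,dx.
\end{equation*}
Thus \eqref{eq:dI} and Proposition \ref{prop:1d} give $\frac{d}{dt}\I_s\le-c\,\I_s^3$.

Let $Z:=\int z\,dx$, where $z=\rho^{-m/2}$. Since $z$ takes the value $1$,
\begin{equation*}
(Z-1)^2\le\int|z'|^2\,dx=-\int zz''\,dx\le Z^{\frac12}\Big(\int z|z''|^2\,dx\Big)^{\frac12}.
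\end{equation*}
By \eqref{eq:dZ} we get $\frac{d}{dt}Z\le-(Z-1)^4/Z\le C-cZ^3$. Applying \eqref{eq:ode} twice, we find
\begin{equation}\label{eq:IZ}
\I_s(t)\les t^{-1/2},\qquad Z(t)\les1+t^{-1/2}.
\end{equation}

These two quantities control $w$ in $H^1$. Indeed, using that $w$ has a zero and that $-1<s\le\frac m2$, we obtain in turn
\begin{equation}\label{eq:chain}
\begin{aligned}
\|\rho\|_{L^\infty}^{\frac{s+1}2}&\le1+\frac{s+1}2\int\rho^{\frac{s+1}2}|q|\,dx\le1+\frac{s+1}2(2\I_s)^{\frac12},\\
\|w\|_{L^\infty}^2&\le\Big(\int|q|\,dx\Big)^2\le Z\int\rho^{\frac m2}q^2\,dx\le2Z\,\|\rho\|_{L^\infty}^{\frac m2-s}\,\I_s,\\
\|q\|_{L^2}^2&\le2e^{|s|\|w\|_{L^\infty}}\I_s.
\end{aligned}
\end{equation}
Together with \eqref{eq:IZ}, this proves \eqref{eq:K}. Since $\I_s$ and $Z$ are non-increasing, \eqref{eq:chain} also bounds the first term of \eqref{eq:h1}. The second term is then bounded by integrating \eqref{eq:dI} in time and using \eqref{eq:ineq1d}.

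Finally, by \eqref{eq:1d} and $\int\rho^{1-m/2}\,dx\le1$,
\begin{equation*}
\left|\frac{d}{dt}\int\rho\,\zeta\,dx\right|\le\|\zeta''\|_{L^\infty}\int\rho^{1-m}|A|\,dx
\le\|\zeta''\|_{L^\infty}\Big(\int\rho^{1-\frac{3m}2}A^2\,dx\Big)^{\frac12}.
\end{equation*}
By \eqref{eq:dGS}, the time integral of $\int\rho^{1-3m/2}A^2\,dx$ is at most $\frac4{m(2-m)}$. This gives \eqref{eq:trace}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Estimate \eqref{eq:ly} is contained in Lemma \ref{lem:3d}. From now on we use only \eqref{eq:trace} and a bound
\begin{equation}\label{eq:univ}
\|\nabla w(t)\|_{L^p}\le K(t),
\end{equation}
valid for all classical solutions, where $p\in\{2,4\}$, $p>d$, and $K$ is non-increasing and tends to zero at infinity. Here $p=4$ and $K(t)=Ct^{-1/4}$. By Proposition \ref{prop:reg}, for every $\tau>0$ each space-time derivative of $w$ is bounded on $[\tau,T)\times\T^d$, uniformly with respect to the solution and to $T$.

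\medskip
\noindent\emph{Step 1: Smooth positive data.}
Suppose that $T_{\max}<\infty$. By the bounds above, $w$ extends to a smooth function on $[0,T_{\max}]\times\T^d$. The local existence theorem then continues it beyond $T_{\max}$, which is a contradiction. This proves (1).

\medskip
\noindent\emph{Step 2: Measure data.}
Let $\rho^0_j$ be the convolution of $\rho^0$ with the heat kernel of $\T^d$ at time $1/j$. It is smooth and positive and has unit mass. Let $\rho_j$ be the global solution given by Step 1. By the Arzel\`a-Ascoli theorem, a subsequence of $\ln\rho_j$ converges in $C^\infty_{\rm loc}((0,\infty)\times\T^d)$ to a function $w$. Then $\rho:=e^w$ is a classical solution on $(0,\infty)$. In \eqref{eq:trace} for $\rho_j$ we let first $t_1\to0$ and then $j\to\infty$, and we get
\begin{equation*}
\left|\int\rho(t)\,\zeta\,dx-\int\zeta\,d\rho^0\right|\les t^{1/2}\|D^2\zeta\|_{L^\infty}.
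\end{equation*}
Hence $\rho(t)\rightharpoonup\rho^0$ as $t\to0$, which proves (2).

\medskip
\noindent\emph{Step 3: Large times.}
If $T=\infty$, then $\|w(t)\|_{L^\infty}\les K(t)\to0$, while $w(t)$ is bounded in every $H^k$ for $t\ge1$. By interpolation, $w(t)\to0$ in $C^\infty(\T^d)$. \qed

\subsection{Proof of Theorem \ref{teo:1d}}
Lemma \ref{lem:1d} provides \eqref{eq:trace} and \eqref{eq:univ} with $p=2$, so the three steps above apply without change. It remains to prove the statement on weak solutions. Let $\rho^0\in H^1(\T)$ be positive and let $T<\infty$.

\medskip
\noindent\emph{Step 1: A regular solution.}
Let $\bar\rho$ be a solution constructed from $\rho^0$ as in Step 2 above. The functions $\ln\rho_j^0$ are bounded in $H^1$. By \eqref{eq:h1}, $\bar\rho$ is bounded below by a constant $a>0$, and
\begin{equation}\label{eq:bar}
\bar\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3)\subset L^4(0,T;H^2).
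\end{equation}
By \eqref{eq:1d} it solves
\begin{equation}\label{eq:flux}
\partial_t\bar\rho+\dx^2\Sigma[\bar\rho]=0,\qquad\Sigma[\rho]:=\rho^{\beta+1}\dx^2\rho+\frac{\beta-1}2\rho^\beta|\dx\rho|^2.
\end{equation}

\medskip
\noindent\emph{Step 2: Continuity of weak solutions.}
Let $\rho$ be a weak solution on $(0,T)$ in the sense of \cite[Definition 2.1]{GS}; one exists by \cite[Theorem 1.1]{GS}. With $\vartheta:=\frac{3\beta+5}4$, the definition implies that $\rho\ge0$ is bounded, that
\begin{equation*}
\dx\rho^\alpha\in L^\infty(0,T;L^2),\qquad\rho^\vartheta\in L^2(0,T;H^2),\qquad\dx\rho^{\vartheta/2}\in L^4((0,T)\times\T),
\end{equation*}
and that $\partial_t\rho+\dx^2\Sigma=0$ in distributions, with datum $\rho^0$ and
\begin{equation*}
\Sigma=\rho^{\frac{\beta+3}4}\Big(\frac1\vartheta\dx^2\rho^\vartheta-\frac{\beta+3}{\vartheta^2}|\dx\rho^{\vartheta/2}|^2\Big)\in L^2((0,T)\times\T).
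\end{equation*}
When $\alpha$ or $\vartheta$ is zero, the corresponding logarithmic expressions are used. Since $\alpha<1$ and $\rho$ is bounded, we have $\rho\in L^\infty(0,T;H^1)$. Also $\partial_t\rho\in L^2(0,T;H^{-2})$. Therefore $\rho$ is continuous on $[0,T]\times\T$, it has unit mass, and $\rho(0)=\rho^0\ge a$.

\medskip
\noindent\emph{Step 3: Comparison.}
Let $[0,T_1]\subset[0,T]$ be the largest interval on which $\rho\ge a/2$. By continuity $T_1>0$. On this interval $\rho\in L^2(0,T_1;H^2)$ and $\Sigma=\Sigma[\rho]$. The difference $f:=\rho-\bar\rho$ has zero mean, and
\begin{equation*}
\left|\Sigma[\rho]-\Sigma[\bar\rho]-\rho^{\beta+1}f''\right|\les|f|\left(|\bar\rho''|+|\bar\rho'|^2\right)+|f'|\left(|\rho'|+|\bar\rho'|\right).
\end{equation*}
Since $f\in L^2(0,T_1;H^2)\cap H^1(0,T_1;H^{-2})$, we may test the equation for $f$ with $f$. We use the $H^1$ bounds for $\rho$ and $\bar\rho$, together with
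\begin{equation*}
\|\bar\rho'\|_{L^4}^2\les\|\bar\rho''\|_{L^2},\qquad
\|f\|_{L^\infty}\les\|f\|_{L^2}^{\frac34}\|f''\|_{L^2}^{\frac14},\qquad
\|f'\|_{L^\infty}\les\|f\|_{L^2}^{\frac14}\|f''\|_{L^2}^{\frac34}.
\end{equation*}
This gives
\begin{equation*}
\frac{d}{dt}\|f\|_{L^2}^2+c\|f''\|_{L^2}^2\les\|\bar\rho''\|_{L^2}\|f\|_{L^2}^{\frac34}\|f''\|_{L^2}^{\frac54}+\|f\|_{L^2}^{\frac14}\|f''\|_{L^2}^{\frac74},
\end{equation*}
and, by Young's inequality,
\begin{equation*}
\frac{d}{dt}\|f\|_{L^2}^2\les\Big(1+\|\bar\rho''\|_{L^2}^{\frac83}\Big)\|f\|_{L^2}^2.
\end{equation*}
The factor in parentheses is integrable by \eqref{eq:bar}, and $f(0)=0$. Gr\"onwall's lemma yields $\rho=\bar\rho\ge a$ on $[0,T_1]$. By continuity this forces $T_1=T$, and so $\rho=\bar\rho$ on $[0,T]$. \qed

\appendix
\section{An algebraic lemma}

We prove here the elementary inequality used in Proposition \ref{prop:key}.

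\begin{lemma}\label{lem:alg}
Let $Q_r$ be given by \eqref{eq:Qr}, with $\sigma=V-1-h$. There exist $\delta_0,c_0>0$ such that
\begin{equation*}
Q_r(V,\xi,h)\ge c_0(1+V^2)^2\qquad\mbox{for all }(V,\xi,h)\in\R^3\mbox{ and }|r-2|\le\delta_0.
\end{equation*}
\end{lemma}

\begin{proof}
We write $V=\pm v$ with $v\ge0$, the upper sign referring to the case $V\ge0$. By \eqref{eq:mult}, at $B=1$ we have
\begin{equation*}
\begin{aligned}
&\Psi=\tfrac12\pm v\pm\tfrac12v^2,&&\Psi_V=1+v,&&\Psi_B=1\pm v,\\
&\Theta=3+2v,&&\Theta_V=\pm2,&&\Theta_B=6+2v,
\end{aligned}
\end{equation*}
and
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&V=v&V=-v\\ \hline
\Phi&-\frac92-3v-\frac12v^2-\frac53v^3&-\frac92-\frac72v-\frac{11}2v^2-\frac73v^3\\
\Phi_V&-3-v-5v^2&\frac72+11v+7v^2\\
\Phi_B&-\frac{27}2-6v-\frac12v^2&-\frac{27}2-7v-\frac{11}2v^2
\end{array}
\end{equation*}

We first take $r=2$. Then $Q_2$ is a polynomial of degree two in $(\xi,h)$, and substituting in \eqref{eq:Qr} gives the following coefficients:
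\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&V=v&V=-v\\ \hline
\xi^2&1+2v&1+2v\\
\xi h&2+4v&-2-4v\\
h^2&\frac{25}2+7v&\frac{25}2+7v\\
\xi&-3v-6v^2&\frac52+9v+8v^2\\
h&-12-17v-5v^2&-12-5v-7v^2\\
1&\frac{15}4+\frac92v+\frac72v^2+\frac{15}2v^3+\frac1{12}v^4&\frac{15}4+5v+16v^2+\frac{15}2v^3+\frac1{12}v^4
\end{array}
\end{equation*}
Completing the square in $\xi$, we obtain
\begin{equation*}
Q_2=(1+2v)\,\ell_\pm^2+\Big(\frac{23}2+5v\Big)h^2-a_\pm h+n_\pm,
\end{equation*}
where
\begin{equation*}
\begin{aligned}
\ell_+&=\xi+h-\tfrac32v,&\ell_-&=\xi-h+\tfrac54+2v,\\
a_+&=12+14v-v^2,&a_-&=\tfrac{19}2-4v-v^2,\\
n_+&=\tfrac{15}4+\tfrac92v+\tfrac54v^2+3v^3+\tfrac1{12}v^4,\quad&
n_-&=\tfrac{35}{16}-\tfrac{25}8v+2v^2-\tfrac12v^3+\tfrac1{12}v^4.
\end{aligned}
\end{equation*}
Completing the square in $h$ as well, we arrive at
\begin{equation}\label{eq:sos}
Q_2=(1+2v)\,\ell_\pm^2+\Big(\frac{23}2+5v\Big)\Big(h-\frac{a_\pm}{23+10v}\Big)^2+\frac{p_\pm(v)}{46+20v},
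\end{equation}
with $p_\pm:=(46+20v)n_\pm-a_\pm^2$. Explicitly,
\begin{align*}
p_+(v)&=\frac{57}2-54v-\frac{49}2v^2+191v^3+\frac{377}6v^4+\frac53v^5,\\
p_-(v)&=\Big(\frac{83}8-24v+\frac{65}2v^2\Big)+v^3\Big(9-\frac{43}6v+\frac53v^2\Big).
\end{align*}
The arithmetic-geometric mean inequality gives $54v\le18+72v^3$ and $27v^2\le9+18v^3$, so that $p_+(v)\ge\frac32+\frac53v^5$. The two quadratic polynomials in $p_-$ are positive, because $24^2<4\cdot\frac{83}8\cdot\frac{65}2$ and $(\frac{43}6)^2<60$. In both cases the last term of \eqref{eq:sos} is therefore at least $c(1+v^4)$, for some $c>0$.

Since $|a_\pm|/(23+10v)\les1+v$, formula \eqref{eq:sos} now shows that $h^2\les Q_2$, and then that $\xi^2\les Q_2$. Thus there is $c_1>0$ such that
\begin{equation}\label{eq:coer}
Q_2\ge c_1\left(\xi^2+h^2+1+v^4\right).
\end{equation}

Finally, let $|r-2|\le1$ and $W:=V^2+V$. By \eqref{eq:Qr},
\begin{equation*}
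\begin{aligned}
Q_r-Q_2={}&(r-2)\Big(\Psi(W-\xi)+(\xi+2h-V-1)(\xi+W)+\Theta\sigma-\Phi\Big)\\
&-\frac{(r-2)^2}4(\xi+W)^2.
\end{aligned}
\end{equation*}
Hence $|Q_r-Q_2|\le C_1|r-2|(\xi^2+h^2+1+v^4)$ with an absolute constant $C_1$. In view of \eqref{eq:coer}, the lemma holds with $\delta_0:=\min\{1,c_1/(2C_1)\}$ and $c_0:=c_1/4$.
\end{proof}

\end{document}
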